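# Error Recovery for Codeword-Stabilized Quantum Codes at Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a codeword stabilized (CWS) code of length $n$ and dimension $K$ that corrects $t$ errors, the best known general recovery procedure takes about $\binom nt$ measurements, each with $O(Kn^2)$ gates. We group the codewords so that each group has to be tested against only a bounded number of errors. If $B$ is the number of errors of weight up to $t$, recovery then takes at most $\lceil\log_2B\rceil$ measurements and $O\big(K\log B/\log(KB)+(nB)^{1+\epsilon}\big)$ gates in total. The number of measurements is the smallest possible. We also prove that almost all codes in the Gilbert–Varshamov range with $K\ge n^2$ need $\Omega\big(K\log B/\log(KB)\big)$ gates, even for approximate, adaptive recovery with free classical processing. For $K\ge(nB)^{1+\epsilon}$ this determines the cost of recovery for a generic code up to a constant factor. The same bounds hold for union stabilizer codes.

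## I. INTRODUCTION

A quantum code is useful only if its errors can be identified without disturbing the encoded state [1,2]. For a stabilizer code one measures commuting Pauli operators and leaves the hard part of decoding to a classical computer [3]. Codeword stabilized (CWS) codes [4] and union stabilizer (USt) codes [5] form a larger class, which includes non-additive codes that outperform all stabilizer codes of the same length and distance [6]. For these codes the corresponding Pauli measurements would reveal encoded information. Part of the decoding must then be done coherently, and it is paid for in quantum gates.

Consider a USt code made of $K$ translates of an $[[n,k]]$ stabilizer code, and put $r=n-k$. CWS codes are the case $k=0$. If the code corrects $t$ errors, recovery must handle

$$B\equiv B(n,t)=\sum_{i=0}^t3^i\binom ni \tag{1}$$

Pauli operators. Li, Dumer, Grassl, and Pryadko [7,8] showed how to test at once all errors on a given cluster of $t$ qubits. Their main result is a recovery procedure with

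$$\binom nt+2t-1\ \text{ measurements and }\ O\Big(Knr\binom nt\Big)\ \text{ two-qubit gates in total.} \tag{2}$$

They asked whether it can be simplified, and they conjectured that error detection for a generic code has complexity linear in $K$. Later work extended the procedure to qudits [9] and found other non-Pauli observables for particular codes [10]. To our knowledge, (2) is still the best published bound for general codes. A recent handbook lists this procedure and notes that no efficient decoder is known [11]. Lower bounds on the numbers of measurements and non-Clifford gates in recovery have recently been obtained for stabilizer codes [12].

Fewer measurements are easy to obtain if gates are ignored, since a classical decoder can be run reversibly [13]. However, a decoder that tabulates the corrupted words has $KB$ entries. As in (2), its cost is the *product* of the number of codewords and the size of an error search. In this paper we replace the product by a sum, and we show that the term that depends on $K$ is optimal.

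Section II fixes the notation, and Sec. III reduces recovery to the computation of an error label. That section also shows that $\lceil\log_2L\rceil$ measurements are necessary, where $L\le B$ is the number of error degeneracy classes. Section IV describes circuits that test membership in a set. In Sec. V we combine them to recover with exactly $\lceil\log_2L\rceil$ measurements and

$$O\left(\frac{K\log B}{\log(KB)}+(rB)^{1+\epsilon}\right) \tag{3}$$

gates, for any fixed $\epsilon>0$. We also give a version with $O(n)$ ancillas, and a version for $K<B$ with $n^{O(1)}\sqrt{KB}$ gates. Section VI proves that the first term in (3) is unavoidable for almost all codes, and it settles the conjecture on error detection for CWS codes of positive rate. Section VII lists what remains open. The Appendix contains a counting estimate.

Several of our tools are known. The table circuits are due to Lupanov [14]; see Ref. [15] for versions with few ancillas. Membership tests based on short hash values go back to Ref. [16], and multilevel linear hashing was recently used for sparse quantum memories [17]. Answering many queries for the price of one is the theme of mass production and of batch codes [18,19]. Splitting an error into two parts is standard in classical decoding [20]. The lower bound uses Shannon's counting method [21], Warren's theorem [22], and double sampling [23]. What is new is the recovery circuit with cost (3) and the matching bound for arbitrary adaptive recovery.

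## II. BACKGROUND

### A. Notations

Logarithms are binary, and vectors are added modulo two. For sets of vectors, $C+S=\{c+s:c\in C,\ s\in S\}$. We assume $t\ge1$ and write $\mathcal E$ for the set of Pauli operators of weight at most $t$, taken up to a phase. Thus $|\mathcal E|=B\ge3n+1$.

As in Ref. [8], complexity is the number of two-qubit gates. The classical table that converts measurement outcomes into a correction is not counted. Our circuits consist of Clifford and Toffoli gates, and the upper bounds also hold for the total number of gates. All these circuits are exact: random choices serve only to prove that suitable matrices exist. Implied constants may depend on a fixed parameter $\epsilon\in(0,1]$.

### B. USt and CWS codes

Let $\mathcal Q_0$ be an $[[n,k]]$ stabilizer code with generators $G_1,\dots,G_r$. For $x\in\mathbb F_2^r$, let $\Pi_x$ project onto the $2^k$-dimensional space on which $G_i=(-1)^{x_i}$ for all $i$. The syndrome $\sigma(E)\in\mathbb F_2^r$ of a Pauli operator $E$ is defined by $E\Pi_x=\Pi_{x+\sigma(E)}E$.

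A USt code $\mathcal Q$ is given by a set $C\subset\mathbb F_2^r$ of $K$ *codewords*. Its projector is

$$\Pi=\sum_{c\in C}\Pi_c .$$

For a CWS code in standard form, $\mathcal Q_0$ is a graph state and $C$ is the associated classical code. In that case $\sigma(Z^vX^u)=v+\Gamma u$, where $\Gamma$ is the adjacency matrix [4].

The code corrects $t$ errors if $\Pi E^\dagger E'\Pi=\gamma\Pi$ for all $E,E'\in\mathcal E$, with a scalar $\gamma$ that depends on $E$ and $E'$ [2]. Put $S=\sigma(\mathcal E)$ and $L=|S|$. We need two standard consequences of this condition.

First, corrupted words decompose uniquely:

$$c+s=c'+s'\ \Longrightarrow\ c=c',\ s=s'\qquad(c,c'\in C;\ s,s'\in S). \tag{4}$$

Indeed, if $c+\sigma(E)=c'+\sigma(E')$, then $\gamma\Pi_c\Pi_{c'}=\Pi_cE^\dagger E'\Pi_{c'}=E^\dagger E'\Pi_{c'}\neq0$. Hence $c=c'$.

Second, if $\sigma(E)=\sigma(E')$, then $E^\dagger E'$ commutes with $\Pi$ and so acts on $\mathcal Q$ as a phase. The elements of $S$ are therefore the degeneracy classes, and $L=B$ for a non-degenerate code.

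## III. RECOVERY FROM ERROR LABELS

Assign distinct labels $\lambda(s)\in\mathbb F_2^\ell$ to the vectors $s\in S$. A *labeling circuit* is a reversible classical circuit that, on any input $y=c+s\in C+S$, writes $\lambda(s)$ into an output register. It may leave garbage in its work bits. Its output $\Lambda(y)$ is unrestricted on other inputs.

Such a circuit gives a recovery procedure. With $O(nr)$ gates we compute the syndrome into ancillas, without measuring it:

$$|\psi\rangle|0\rangle\mapsto\sum_y\Pi_y|\psi\rangle|y\rangle .$$

We then run the labeling circuit, copy its output to $\ell$ fresh qubits, and undo both computations [13]. All work qubits return to $|0\rangle$, leaving

$$\sum_y\Pi_y|\psi\rangle|\Lambda(y)\rangle .$$

Reading the $\ell$ qubits measures the commuting operators $\sum_y(-1)^{\Lambda_i(y)}\Pi_y$, $i=1,\dots,\ell$.

Suppose $|\psi\rangle\in E(\mathcal Q)$ with $E\in\mathcal E$. Only $y\in C+\sigma(E)$ contribute, so the outcome is $\lambda(\sigma(E))$ and the state is undisturbed. Applying any operator in $\mathcal E$ with this syndrome restores the encoded state. By linearity, every error on at most $t$ qubits is corrected.

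For a converse, consider procedures of the type used in Ref. [8]: at most $m$ adaptively chosen two-outcome projective measurements on the code qubits, followed by a unitary correction. Such a procedure has at most $2^m$ Kraus operators $R_j$. Choose $E_s\in\mathcal E$ with syndrome $s$ for each $s\in S$. Exact recovery requires $R_jE_s\Pi=\gamma_{js}\Pi$ for some scalars $\gamma_{js}$.

By (4), $\Pi E_s^\dagger E_{s'}\Pi=\delta_{ss'}\Pi$. Together with $\sum_jR_j^\dagger R_j=I$, this gives $\sum_j\bar\gamma_{js}\gamma_{js'}=\delta_{ss'}$. The matrix $(\gamma_{js})$ thus has $L$ orthonormal columns, and $2^m\ge L$. We have proved the following.

**Theorem 1.** *A labeling circuit with $g$ gates and $\ell$ output bits gives exact recovery with $\ell$ measurements and $O(g+nr)$ gates. Every recovery by two-outcome projective measurements and a final unitary needs at least $\lceil\log L\rceil$ measurements in the worst case.*

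**Example 1.** For the $((9,12,3))$ code [6], the count in (2) is $10$, while $\lceil\log B\rceil=5$. For the $((64,2^{35},8))$ Goethals–Preparata code [5], the two counts are $41669$ and $21$. $\square$

## IV. MEMBERSHIP TESTS

### A. Tables

We use the following form of Lupanov's construction [14,15]. The parameter $w$ trades ancillas for gates.

**Lemma 1.** *Let $w\ge1$ be an integer. The value of any function $T:\mathbb F_2^a\to\mathbb F_2^f$ can be added to a target register with $O(f2^a/w+f+4^w)$ gates and $O(a+2^w)$ ancillas, which are returned to zero.*

**Proof.** Put $v=\min\{a,\lfloor\log w\rfloor\}$. Compute the indicators of the $2^v$ values of the last $v$ input bits. From them, compute all $2^{2^v}\le2^w$ Boolean functions of these bits. This takes $O(w2^w)$ gates.

Next traverse, depth first, the binary tree of values of the first $a-v$ bits. Keep one indicator bit for each node on the current path, at a cost of $O(1)$ gates per node. At a leaf, each output bit of $T$ is one of the functions already computed. It is added to the target by one Toffoli gate, controlled by that function and by the indicator of the leaf.

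There are $2^{a-v}\le1+2^{a+1}/w$ leaves. Finally, uncompute the ancillas. $\square$

### B. Separating two sets

Recovery does not require a full membership test for $C$. It is enough to distinguish codewords from the non-codewords that can actually occur. For disjoint sets $P,N\subset\mathbb F_2^r$, a *separator* is a circuit that adds $1$ to a target bit on inputs in $P$ and adds $0$ on inputs in $N$. It restores its ancillas on all inputs.

Define

$$\Phi(p,\nu)=p\log(2+\nu/p),\qquad\Phi(0,\nu)=0 .$$

This function is nondecreasing in each argument. By concavity of the logarithm,

$$\sum_z\Phi(p_z,\nu_z)\le\Phi\Big(\sum_zp_z,\sum_z\nu_z\Big). \tag{5}$$

**Lemma 2.** *Let $p=|P|$, $\nu=|N|$, and $\mu\ge\log(2+p+\nu)$. For every integer $w\ge1$ there is a separator with $O(\mu+2^w)$ ancillas and*

$$O\big(\Phi(p,\nu)/w+\mu^2(r+4^w)\big)$$

*gates.*

**Proof.** We construct a sequence of tests. Each one rejects all of $N$ and accepts at least half of the vectors of $P$ not yet accounted for.

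Let $P_0=P$, and let $P_i$ be the set of vectors left before test $i$, with $p_i=|P_i|>0$. Choose independent uniformly random linear maps $h:\mathbb F_2^r\to\mathbb F_2^a$ and $h':\mathbb F_2^r\to\mathbb F_2^f$, where

$$a=\lceil\log4p_i\rceil,\qquad f=\lceil\log(2+\nu/p_i)\rceil .$$

Call $x\in P_i$ *good* if two conditions hold:

- no other vector of $P_i$ has the same value of $h$;
- no vector of $N$ has the same pair of values $(h,h')$.

A given $x$ fails to be good with probability at most $p_i2^{-a}+\nu2^{-a-f}\le1/2$. We can therefore fix maps for which at least half of $P_i$ is good.

Define a table by $T(h(x))=(1,h'(x))$ for good $x$, and $T=0$ at all other addresses. Test $i$ accepts an input $x$ if $T(h(x))=(1,h'(x))$. It accepts every good vector and rejects every vector of $N$. Let $P_{i+1}$ consist of the vectors of $P_i$ that are not good.

Since $p_i\le2^{-i}p$, there are at most $\mu+1$ tests, and their logical OR separates $P$ from $N$. We store one result bit per test, reuse the rest of the work space, and uncompute the result bits at the end.

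We have $2^a<8p_i$ and $a,f=O(\mu)$. By Lemma 1, test $i$ costs $O(\Phi(p_i,\nu)/w+\mu r+4^w)$ gates, including the two linear maps. Finally,

$$\sum_i\Phi(p_i,\nu)\le\sum_i\Phi(2^{-i}p,\nu)\le\sum_i2^{-i}(i+1)\,\Phi(p,\nu)=4\Phi(p,\nu).\qquad\square$$

## V. STRUCTURED MEASUREMENT

### A. Grouping codewords

Given a corrupted word $y$, we want the vector $s\in S$ for which $y+s\in C$. Separate tests for the $L$ candidates would use the whole code $L$ times.

Suppose, however, that a linear map $H$ is injective on $S$. Then the vectors $H(y+s)$, $s\in S$, are distinct *for every $y$*. If the codewords are grouped by the value of $H$, each group has to be tested against at most one candidate.

**Example 2.** Take the $((5,6,2))$ code on the five-vertex ring, with the error known to lie on the second qubit (Example 6 of Ref. [8]). Here $S=\{00000,01000,10100,11100\}$. The map $H$ that keeps the first two bits is injective on $S$. It splits the code into the groups

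$$\{00000\},\quad\{01101,01011\},\quad\{10110,10101\},\quad\{11010\}.$$

For $y=01010$, the candidates $y+s$ sent to these groups are $00010$, $01010$, $10110$, and $11110$, respectively. The third one is a codeword, so $s=11100$. Six comparisons have replaced twenty-four. $\square$

An injective map on a general set $S$ may need about $2\log|S|$ output bits, which would create too many groups. We avoid this by splitting $S$ into a few parts.

**Lemma 3.** *Let $S\subset\mathbb F_2^r$ be nonempty and let $b>\log|S|$ be an integer. Then $S$ can be partitioned into at most*

$$J=1+\log\frac b{b-\log|S|} \tag{6}$$

*parts, each of which has an injective linear map to $\mathbb F_2^b$.*

**Proof.** Apply a random linear map to a set of $u2^b$ vectors. The expected number of vectors that share their image with another one is at most $u^22^b$. Fix a map that is at least this good. Take the vectors with unshared images as one part, and repeat on the remainder.

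After $j$ steps, at most $2^b(|S|/2^b)^{2^j}$ vectors remain. This is less than one as soon as $2^j>b/(b-\log|S|)$. $\square$

We can now test all the shifts of $y$ together.

**Theorem 2.** *Let $P,N,S\subset\mathbb F_2^r$, with $P\cap N=\emptyset$ and $S\ne\emptyset$. Let $b$ and $J$ be as in Lemma 3, let $w\ge1$ be an integer, and let $\mu\ge\max\{b,\log(2+|P|+|N|)\}$. There is a reversible circuit with*

$$O\Big(J\big[\Phi(|P|,|N|)/w+2^b\mu^2(r+4^w)\big]\Big) \tag{7}$$

*gates that, on input $y$, computes a bit $\beta_s$ for every $s\in S$. This bit is $1$ if $y+s\in P$ and $0$ if $y+s\in N$.*

**Proof.** We treat each part $S'$ from Lemma 3 separately. Let $H$ be its linear map.

Prepare $2^b$ registers of $r$ bits, indexed by $\mathbb F_2^b$. For each $s\in S'$, write $y+s$ into the register with index $Hs$. These indices are distinct and do not depend on $y$.

Compute $Hy$. For $i=1,\dots,b$, controlled by bit $i$ of $Hy$, swap every pair of registers whose indices differ only in bit $i$. This takes $O(2^bbr)$ gates. It moves $y+s$ to the register with index $Hs+Hy=H(y+s)$.

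To the register with index $z$, apply the separator of Lemma 2 for the sets

$$P_z=P\cap H^{-1}(z),\qquad N_z=N\cap H^{-1}(z).$$

If $y+s$ lies in $P$ or in $N$, it lies in the corresponding set $P_z$ or $N_z$ of the register it has reached. Its answer is therefore correct.

Apply the same controlled swaps to the $2^b$ answer bits. This brings the answer for $s$ to the fixed position $Hs$.

The sets $P_z$ partition $P$, and the sets $N_z$ partition $N$. By (5), the separators together cost $O(\Phi(|P|,|N|)/w+2^b\mu^2(r+4^w))$ gates. This also covers the swaps. Summing over the parts gives (7). $\square$

### B. Complexity of recovery

Apply Theorem 2 with $S=\sigma(\mathcal E)$ and

$$P=C,\qquad N=(C+S+S)\setminus C. \tag{8}$$

For $y=c+s$, every candidate $y+s'$ lies in $P\cup N$. By (4), it lies in $P$ only for $s'=s$. Exactly one bit $\beta_s$ is therefore set. Taking $\ell=\lceil\log L\rceil$, we obtain its label with at most $L\ell$ CNOT gates.

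Since $|N|\le KB^2$, we have

$$\Phi(|P|,|N|)=O(K\log B). \tag{9}$$

Thus the circuit stores only $O(\log B)$ bits per codeword, whatever the length of the code.

Put $\delta=\epsilon/10$ and choose

$$b=\lceil(1+\delta)\log B\rceil,\qquad w=\lceil\tfrac\delta2\log(KB)\rceil .$$

Then $J\le1+\log(1+1/\delta)$ is a constant, $\mu=O(\log(KB))$, and $4^w\le4(KB)^\delta$. The first term of (7) is $O(K\log B/\log(KB))$. The second is $O(rB(KB)^{3\delta})$, and there are two cases:

- If $K\le(rB)^2$, it is $O((rB)^{1+9\delta})$.
- If $K>(rB)^2$, it is $O(K^{1/2+9\delta/2})=O(K^{0.95})$, which the first term absorbs.

The costs $L\ell$ and $nr$ are both $O((rB)^{1+\epsilon})$. Theorem 1 now gives our main upper bound.

**Theorem 3.** *Every $t$-error-correcting USt code of length $n$ and dimension $K2^k$, and in particular every CWS code, can be recovered exactly with $\lceil\log L\rceil$ measurements and*

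$$O\left(\frac{K\log B}{\log(KB)}+(rB)^{1+\epsilon}\right)$$

*gates in total.*

### C. Recovery with $O(n)$ ancillas

The circuit above holds all candidates at once and may need exponentially many ancillas. We can instead visit the groups one at a time.

Keep the sets (8), and choose $b=\lceil(1+\epsilon)\log B\rceil$ and $w=\lceil\frac12\log n\rceil$. For each part $S'$, with map $H$, and for each $z\in\mathbb F_2^b$, perform these steps:

1. Compare $Hy+z$ with $Hs$ for every $s\in S'$. If there is a match, load $s$ and $\lambda(s)$. Otherwise leave these two registers at zero.
2. Apply the separator for $P_z$ and $N_z$ to $y+s$.
3. If it accepts, add the contents of the label register to the output.
4. Undo steps 2 and 1.

Each $s\in S$ is loaded exactly once, and only the true one is accepted. When there is no match, step 3 can only add zero. This is therefore a labeling circuit. It uses $O(n)$ ancillas, because $b$, $\ell$, $\mu$, and $2^w$ are all $O(n)$.

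Step 1 costs $O(nB)$ gates. By Lemma 2, (5), and (9), the total cost is

$$O\big(K\log B/\log n+nB^{1+\epsilon}[B+\log^2(KB)]\big).$$

If $B\ge\log^2(KB)$, the last logarithm can be dropped. Otherwise $nB^{1+\epsilon}\log^2(KB)\le\log^8(KB)=O(K)$, which the first term absorbs. This proves the following.

**Theorem 4.** *The codes of Theorem 3 can be recovered exactly with $\lceil\log L\rceil$ measurements, $O(n)$ ancillas, and $O(K\log B/\log n+nB^{2+\epsilon})$ gates.*

For fixed $t$ and $K\ge n^{2t+2}$, this is $O(K)$ gates. For CWS codes the bound (2) is $O(Kn^{t+2})$.

### D. Codes with few codewords

When $K<B$, it pays to move a part of each error to the side of the codewords.

**Theorem 5.** *The codes of Theorem 3 can be recovered exactly with $\lceil\log B\rceil$ measurements and $n^{O(1)}(K+\sqrt{KB})$ gates.*

**Proof.** Put $D=\sqrt{KB}$, and write errors as words in $\{I,X,Y,Z\}^n$. Cut each $E\in\mathcal E$ after its shortest prefix that has at most $D$ completions in $\mathcal E$. Such a prefix exists, because a full word has one completion.

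For each length, fewer than $B/D$ prefixes have more than $D$ completions. A nonempty cut prefix extends one of these by one letter. There are thus at most $1+4nB/D$ cut prefixes.

The completions of a prefix depend only on its length and weight. Grouping cut prefixes by these two numbers partitions $\mathcal E$ into at most $(n+1)(t+1)$ product sets $\mathcal U_\alpha\times\mathcal V_\alpha$, with

$$K|\mathcal U_\alpha|\le K+4nD,\qquad|\mathcal V_\alpha|\le D .$$

We regard prefixes $U$ and suffixes $V$ as Pauli operators with disjoint supports.

For each $\alpha$, apply Theorem 2 to the set $P=C+\sigma(\mathcal U_\alpha)$, its complement $N$, and the shifts $\sigma(\mathcal V_\alpha)$. Take $w=1$ and $b=\lceil\log|\sigma(\mathcal V_\alpha)|\rceil+1$. The total cost is $n^{O(1)}(K+D)$.

Let $y=c+s$. Since $UV\in\mathcal E$, property (4) gives, for $c'\in C$,

$$y+\sigma(V)=c'+\sigma(U)\iff c'=c\ \text{ and }\ \sigma(UV)=s. \tag{10}$$

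So some pair $(\alpha,V)$ passes the test, and the set of passing pairs depends only on $s$. Select the first of them in a fixed order. Then compare $y+\sigma(V)$ with all the vectors $c'+\sigma(U)$, $U\in\mathcal U_\alpha$, and select the first $U$ that matches. Both selections are linear scans of total cost $n^{O(1)}(K+D)$.

By (10), the selected error $UV$ has syndrome $s$ and does not depend on $c$. Its index in the list of all $B$ triples $(\alpha,U,V)$ is computed by one addition of a number attached to $(\alpha,U)$ and a number attached to $(\alpha,V)$. This index is a valid label, so Theorem 1 applies. $\square$

Together these bounds improve on the gate count (2) for every sequence of codes of dimension at least two with $n\to\infty$. For bounded $t$, use Theorem 3 with $\epsilon<1/(t+1)$. For $t\to\infty$, use Theorem 5. In that case $n\ge4t$ [2], and so $\sqrt B/\binom nt\le\sqrt{t+1}\,(3t/n)^{t/2}$ decays faster than any power of $n$.

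## VI. LOWER BOUNDS

### A. Protocols and generic codes

We now allow much more general recovery. A *protocol* acts on the $n$ code qubits and on any number of ancillas prepared in $|0\rangle$. It performs finitely many steps. Each step is an arbitrary one- or two-qubit unitary or a single-qubit measurement, chosen as an arbitrary function of the earlier outcomes. At the end the ancillas are discarded. The *cost* is the largest number of two-qubit gates on any branch.

Measuring the ancillas before discarding them does not change the channel. Each branch then has a single Kraus operator $R_j$ on the code qubits, and $\sum_jR_j^\dagger R_j=I$. We rate a protocol by its entanglement fidelity, averaged over a uniformly random error:

$$F=\frac1B\sum_{E\in\mathcal E}\sum_j\left|\frac{\operatorname{Tr}(R_jE\Pi)}{K2^k}\right|^2 .$$

Exact recovery has $F=1$.

Fix a code $\mathcal Q_0$ for which every Pauli operator of weight $1,\dots,2t$ has a nonzero syndrome. Call $C$ *admissible* if no two of its words differ by one of these syndromes. The admissible sets give exactly the $t$-error-correcting USt codes built on $\mathcal Q_0$, and all these codes are non-degenerate. We work in the Gilbert–Varshamov range

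$$K\,B(n,2t)\le2^{r-1}. \tag{11}$$

For CWS codes, (11) ensures that a suitable $\mathcal Q_0$ exists. In a random graph, if $u_i=1$, the bits of $\Gamma u$ other than the $i$th are independent and uniform. A given nontrivial operator therefore has zero syndrome with probability at most $2^{1-n}$. Hence all but a fraction $1/K$ of graphs are suitable.

If codewords are chosen one after another, (11) leaves at least $2^{r-1}$ choices at each step. Thus $K$ independent uniform vectors are distinct and admissible with probability at least $2^{-K}$. Conditioned on this event, they form a uniformly random admissible set.

**Theorem 6.** *Fix $F_0\in(0,1]$, and let $n$ be sufficiently large in terms of $F_0$. Suppose that $K\ge n^2$ and that (11) holds. For all but a fraction $B^{-F_0K/20}$ of the admissible sets of size $K$, every protocol with $F\ge F_0$ has cost greater than*

$$\frac{F_0}{2000}\,\frac{K\log B}{\log(KB)} .$$

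*Suppose instead that protocols use a fixed finite gate set and at most a fixed power of $n$ qubits, and that all gates and measurements are counted. Then the bound is $\Omega(K\log B/\log n)$, with the same exceptional fraction.*

The proof occupies the next two subsections. One cannot simply count protocols, because an adaptive protocol can hide any amount of information in its classical control. We show instead that a *single branch* must describe a constant fraction of the codewords. This resembles the fact that private retrieval from a single server requires sending the whole database [24].

### B. The information in one branch

Put $\eta=F_0/5$. For any operator $R$ on $n$ qubits, define

$$q_R(x)=\frac1B\sum_{E\in\mathcal E}\big|2^{-k}\operatorname{Tr}(RE\Pi_x)\big|^2,\qquad\tau_R=2^{-n}\operatorname{Tr}R^\dagger R,$$

and

$$A_R=\{x\in\mathbb F_2^r:\ q_R(x)>\eta\,\tau_R\}.$$

These definitions involve $\mathcal Q_0$ but not $C$.

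**Lemma 4.** *For every $R$, we have $|A_R|\le2^r/(\eta B)$. Every protocol with $F\ge F_0$ has a branch $R$ with $|A_R\cap C|>\eta K$.*

**Proof.** Distinct errors in $\mathcal E$ have distinct syndromes. The operators $2^{-k/2}E\Pi_x$, with $E\in\mathcal E$ and $x\in\mathbb F_2^r$, are therefore orthonormal in the Hilbert–Schmidt inner product. Bessel's inequality gives

$$\sum_xq_R(x)\le2^r\tau_R/B,$$

and the first claim follows.

For the second claim, write $q_j$ and $\tau_j$ for the quantities belonging to $R_j$. Trace preservation gives $\sum_j\tau_j=1$. By the Cauchy–Schwarz inequality,

$$|\operatorname{Tr}(R_jE\Pi_x)|^2\le2^k\operatorname{Tr}(\Pi_xE^\dagger R_j^\dagger R_jE\Pi_x),$$

so $\sum_jq_j(x)\le1$ for every $x$. The triangle inequality for vectors indexed by $\mathcal E$ gives

$$F\le\sum_j\Big(\frac1K\sum_{c\in C}\sqrt{q_j(c)}\Big)^2 .$$

Suppose every $A_{R_j}$ contains at most $\eta K$ codewords. Use the definition of $A_{R_j}$ for the codewords outside it, and Cauchy–Schwarz for those inside. This yields

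$$\frac1K\sum_c\sqrt{q_j(c)}\le\sqrt{\eta\tau_j}+\Big(\frac\eta K\sum_cq_j(c)\Big)^{1/2}.$$

Squaring and summing over $j$, we get

$$F\le2\eta\sum_j\Big(\tau_j+\frac1K\sum_cq_j(c)\Big)\le4\eta<F_0,$$

a contradiction. $\square$

### C. Counting branches

Set

$$g=\left\lfloor\frac{\eta K\log B}{400\log(KB)}\right\rfloor,\qquad\kappa=\lceil\eta K\rceil,\qquad M=\kappa B .$$

Since $K\ge n^2$ and $\log B/\log(KB)\ge1/(1+\log K)$, we have $n\le g\le K$ for large $n$.

Let $\mathcal A$ be the family of sets $A_R$, where $R$ ranges over the branches of all protocols of cost at most $g$. Let $\mathcal N$ be the largest number of different membership patterns that $\mathcal A$ produces on a list of $M$ vectors.

Membership of a fixed vector in $A_R$ is decided by the sign of a real quadratic form in $R$. The estimate (A1) of the Appendix therefore applies. Using $n+2g\le KB$ and $8eM\le(KB)^2$, we obtain

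$$\mathcal N\le(n+2g)^{2g}(8eM)^{32g+8n}\le(KB)^{82g}\le B^{\eta K/4}. \tag{12}$$

Draw independent uniform vectors $x_1,\dots,x_M$ and consider two events:

- $\mathcal X$: some $A\in\mathcal A$ contains $x_1,\dots,x_\kappa$.
- $\mathcal Y$: some $A\in\mathcal A$ contains $x_1,\dots,x_\kappa$ and contains at most $3\kappa/\eta$ entries of the whole list.

If $\mathcal X$ occurs, select a set $A$ using only the first $\kappa$ vectors. By Lemma 4, the expected number of the remaining vectors in $A$ is at most $M/(\eta B)=\kappa/\eta$. By Markov's inequality, this number is at most $2\kappa/\eta$ with probability at least $1/2$. Hence $\Pr\mathcal X\le2\Pr\mathcal Y$.

To bound $\Pr\mathcal Y$, fix the list and permute it at random, which preserves its distribution. A given set of at most $3\kappa/\eta$ entries covers the first $\kappa$ positions with probability at most $(3\kappa/\eta M)^\kappa$. There are at most $\mathcal N$ such sets to consider, so

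$$\Pr\mathcal X\le2\mathcal N\left(\frac3{\eta B}\right)^\kappa .$$

Now suppose a code has a protocol of cost at most $g$ with $F\ge F_0$. By Lemma 4, some $\kappa$ of its codewords lie in one member of $\mathcal A$. There are at most $2^K$ ways to choose their positions among $K$ independent vectors. Conditioning on admissibility costs another factor $2^K$. For large $B$, the fraction of such codes is thus at most

$$2^{2K+1}\,\mathcal N\left(\frac3{\eta B}\right)^{\eta K}\le B^{-\eta K/4}.$$

The last step uses (12) and holds once $B\ge(3/\eta)^22^{6/\eta}$. Since $B>3n$ and $\eta=F_0/5$, this proves the first part of Theorem 6.

For a finite gate set and polynomially many qubits, a branch with at most $g$ operations is specified by $O(g\log n)$ bits. This includes the final outcomes on the ancillas it has touched. Hence $\mathcal N\le n^{O(g)}$. The inequality $\mathcal N\le B^{\eta K/4}$ now holds when $g$ is a small constant times $K\log B/\log n$, and the rest of the argument is unchanged. $\square$

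We combine this with the upper bounds, using $\epsilon/2$ in place of $\epsilon$ in Theorem 3.

**Theorem 7.** *Fix $\epsilon$ and $F_0$, and assume (11). For almost all admissible codes, the following hold both for exact recovery and for recovery with fidelity $F_0$.*

*(i) If $K\ge(nB)^{1+\epsilon}$, the minimum number of two-qubit gates is $\Theta(K\log B/\log K)$.*

*(ii) If $K\ge(nB^2)^{1+\epsilon}$, the minimum number of Clifford+$T$ gates and measurements is $\Theta(K\log B/\log n)$. This holds for any ancilla budget between a sufficiently large multiple of $n$ and a fixed power of $n$.*

*In both cases the optimal order is attained with the minimum number $\lceil\log B\rceil$ of measurements.*

**Example 3.** Consider generic CWS codes with $K=2^{\rho n}$. For fixed $t$ and fixed $0<\rho<1$, recovery costs $\Theta(K\log n/n)$ gates, whereas (2) gives $O(Kn^{t+2})$.

For $t=0.01n$, we have $\log B\approx0.097n$ and $\log B(n,2t)\approx0.173n$. At every rate $0.10\le\rho\le0.82$ the cost is then $\Theta(K)$. Here (2) is larger by a factor exceeding $2^{0.08n}$, and the number of measurements falls from more than $2^{0.08n}$ to fewer than $0.1n$ for large $n$. $\square$

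### D. Error detection

The conjecture of Ref. [8] concerns the projective measurement $\{\Pi,I-\Pi\}$. Take $k=0$ and $K=2^{\rho n}$, with $\rho$ bounded below by a positive constant, and assume (11). In particular, $(1-\rho)n\ge2$.

For an upper bound, apply Lemma 2 to $C$ and its complement, with $w=\lceil\frac14\log K\rceil$. Together with the computation and uncomputation of the syndrome, this performs the measurement with

$$O\big((1-\rho)K+n^3+n^2\sqrt K\big)=O((1-\rho)K)$$

gates.

Conversely, a protocol that performs this measurement exactly has a branch $R$ that is a nonzero multiple of $\Pi$. Then $C=\{x:\operatorname{Tr}(R\Pi_xR^\dagger)>0\}$. By (A1) with $M=2^n$, protocols of cost $g$, where $n\le g\le2^n$, produce only $2^{O(gn)}$ such sets. The number of admissible sets is at least

$$\frac{2^{(n-1)K}}{K!}\ge\Big(\frac{2^{n-1}}K\Big)^K\ge2^{(1-\rho)nK/2}.$$

Taking $g$ to be a small constant times $(1-\rho)K$ gives the following.

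**Theorem 8.** *For almost all admissible CWS codes of rate $\rho$ bounded away from zero and satisfying (11), exact error detection has complexity $\Theta((1-\rho)K)$.*

The conjectured linear dependence on $K$ thus holds at every fixed rate $0<\rho<1$. When ancillas are unrestricted, it fails as the rate tends to one.

## VII. CONCLUSIONS

We have constructed a recovery circuit for all CWS and USt codes that uses the minimum number of measurements. Its gate count is the sum of a term for the codewords and a term for the errors. For generic codes with $K\ge(nB)^{1+\epsilon}$, this count is optimal up to a constant factor. The lower bound is unconditional. It shows that a generic CWS code of positive rate in the range (11) has no polynomial-size recovery, even with constant fidelity and unlimited classical assistance.

The bounds do not meet for small $K$. For $n^2\le K<B$ we have $\Omega(K)$ from below and $n^{O(1)}\sqrt{KB}$ from above. Our circuits also use more ancillas than those of Ref. [8], and we have not optimized the constants. For the shortest codes, the only gain we claim is in the number of measurements.

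The lower bound does not restrict specially structured families. By Theorem 1, any polynomial-size classical circuit that recovers $s$ from $c+s$ gives polynomial-size quantum recovery. Finally, our ancillas hold encoded information during the measurement, so the circuits are not fault tolerant. The question of fault tolerance raised in Ref. [8] remains open.

## APPENDIX: SIGN PATTERNS OF BRANCH OPERATORS

We use Warren's theorem in the following form [22]. If $M\ge v$, then $M$ real polynomials of degree at most $d\geq1$ in $v$ variables take at most $(8edM/v)^v$ sign patterns in $\{-,0,+\}^M$. For $d\le v$ this is at most $(8eM)^v$. The latter bound also holds for $M<v$, since there are only $3^M$ patterns in all.

Consider a branch with at most $g$ two-qubit gates, and pad it with identities to exactly $g$ gates. These gates touch at most $2g$ ancillas. Any other ancilla contributes only a scalar.

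Absorb the single-qubit gates, the measurement projectors, and the flips that turn final ancilla outcomes into zero into neighboring two-qubit gates. Allow one further matrix on each code qubit, to account for scalars and for qubits that no two-qubit gate touches. The branch operator becomes

$$R=\langle0^{2g}|\,T_g\cdots T_1\,(W_1\otimes\cdots\otimes W_n)\,|0^{2g}\rangle .$$

Here each $T_i$ is a complex $4\times4$ matrix acting on two of the $n+2g$ qubits, and each $W_i$ is a complex $2\times2$ matrix.

There are at most $(n+2g)^{2g}$ ways to place the $T_i$. For each placement, the entries of $R$ are polynomials of degree $g+n$ in $v=32g+8n$ real variables. A real quadratic form in the real and imaginary parts of these entries has degree at most $2(g+n)\le v$. As $R$ ranges over all such branches, any $M$ fixed forms therefore take at most

$$(n+2g)^{2g}\,(8eM)^{32g+8n} \tag{A1}$$

sign patterns.

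## REFERENCES

[1] P. W. Shor, Phys. Rev. A **52**, R2493 (1995).

[2] E. Knill and R. Laflamme, Phys. Rev. A **55**, 900 (1997).

[3] D. Gottesman, Ph.D. thesis, Caltech (1997), arXiv:quant-ph/9705052.

[4] A. Cross, G. Smith, J. A. Smolin, and B. Zeng, IEEE Trans. Inf. Theory **55**, 433 (2009).

[5] M. Grassl and M. Rötteler, arXiv:0801.2144 and arXiv:0801.2150.

[6] S. Yu, Q. Chen, C. H. Lai, and C. H. Oh, Phys. Rev. Lett. **101**, 090501 (2008).

[7] Y. Li, I. Dumer, and L. P. Pryadko, *Clustered error correction of codeword-stabilized quantum codes*, arXiv:0907.2038.

[8] Y. Li, I. Dumer, M. Grassl, and L. P. Pryadko, *Structured error recovery for codeword-stabilized quantum codes*, arXiv:0912.3245.

[9] N. Melo, D. F. G. Santiago, and R. Portugal, *Decoder for nonbinary CWS quantum codes*, arXiv:1204.2218.

[10] D. F. G. Santiago, R. Portugal, and N. Melo, *Non-Pauli observables for CWS codes*, arXiv:1206.1566.

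[11] V. V. Albert and P. Faist, *Handbook of Error-Correcting Codes*, arXiv:2606.11484.

[12] Z. Liu, B. Gu, and Z.-W. Liu, *Trading magic for measurements in quantum error correction*, arXiv:2612.48678.

[13] C. H. Bennett, IBM J. Res. Dev. **17**, 525 (1973).

[14] O. B. Lupanov, Izv. Vyssh. Uchebn. Zaved. Radiofiz. **1**, 120 (1958).

[15] J. Nie and W. Zi, *Nearly optimal quantum circuits for Boolean oracles*, arXiv:2607.28402.

[16] L. Carter, R. Floyd, J. Gill, G. Markowsky, and M. Wegman, *Exact and approximate membership testers*, Proc. STOC (1978).

[17] T. Li, F. Ou, X. Wang, P. Yao, P. Yuan, and S. Zhang, *Optimal T counts under sparsity: from QROM to state preparation and block encoding*, arXiv:2607.28260.

[18] D. Uhlig, in *Boolean Function Complexity* (Cambridge University Press, 1992); J. Holmgren and R. Rothblum, *Linear-size Boolean circuits for multiselection*, Proc. CCC (2024).

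[19] Y. Ishai, E. Kushilevitz, R. Ostrovsky, and A. Sahai, *Batch codes and their applications*, Proc. STOC (2004).

[20] I. Dumer, *Two decoding algorithms for linear codes*, Probl. Inf. Transm. **25** (1989); N. Sendrier, *Decoding one out of many*, Proc. PQCrypto (2011).

[21] C. E. Shannon, Bell Syst. Tech. J. **28**, 59 (1949). For counting with continuous quantum gates, see E. Knill, arXiv:quant-ph/9508006.

[22] H. E. Warren, Trans. Amer. Math. Soc. **133**, 167 (1968). The form that allows zero signs is stated in P. W. Goldberg and M. R. Jerrum, Mach. Learn. **18**, 131 (1995).

[23] V. N. Vapnik and A. Ya. Chervonenkis, Theory Probab. Appl. **16**, 264 (1971); D. Haussler and E. Welzl, Discrete Comput. Geom. **2**, 127 (1987).

[24] B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan, J. ACM **45**, 965 (1998).
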